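\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Gradient regularity for doubly non-linear systems]{H\"older Continuity of the Gradient of Solutions to Doubly Non-Linear Parabolic Systems:\\ the Sharp Dependence on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

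\begin{abstract}
We consider bounded weak solutions, with values in $\R^k$, of
\[
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0
\]
in $N$ space dimensions. Their gradient is shown to be H\"older continuous whenever $|p-2|+|q-1|\le c/\sqrt N$, with an absolute constant $c>0$. No sign condition is imposed and $k$ is arbitrary. The order $N^{-1/2}$ is optimal. In contrast, the super-critical fast diffusion range has width of order $1/N$. Thus, for large $N$ and $p$ near $2$, gradient regularity holds for signed solutions in all of that range and far beyond it. The proof is a Campanato iteration in Gaussian space, based on a John--Nirenberg inequality whose constant does not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Regularity for doubly non-linear parabolic systems}

Let $E\subset\R^N$ be open, $E_T=E\times(0,T]$, $p>1$ and $q>0$. We study weak solutions $u\colon E_T\to\R^k$ of
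\begin{equation}\label{eq}
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=0 .
\end{equation}
For $q=1$ this is the parabolic $p$-Laplace system, whose gradient theory goes back to DiBenedetto \& Friedman \cite{DF}. For $q\ne1$ constants can no longer be added to solutions, and much less is known.

B\"ogelein, Duzaar, Gianazza, Liao \& Scheven \cite{BDGLS} proved that non-negative scalar solutions have a H\"older continuous gradient in the super-critical fast diffusion range
\begin{equation}\label{super}
0<p-1<q<\frac{N(p-1)}{(N-p)_+}.
\end{equation}
See also \cite{Schauder}, and \cite{DKV} for $p=2$. The same authors recently treated non-negative solutions of Trudinger's equation $q=p-1$ in \cite{Trud}.

The argument of \cite{BDGLS} starts from a Harnack inequality, which keeps the solution away from zero. This ties it to three restrictions: the solution is scalar, it has one sign, and $q$ stays below the borderline in \eqref{super}. The behavior of solutions beyond that borderline is raised in \cite[\S\,1.4]{BDGLS} as an open problem. For signed scalar solutions the interior theory we know of reaches H\"older continuity of $u$ itself \cite{BDL,Skr,CHSL}. For systems with $p\neq2$ and $q\ne1$ it reaches higher integrability of $Du$ \cite{BDKS}.

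We remove all three restrictions in a neighborhood of $(p,q)=(2,1)$, and we determine the size of the largest such neighborhood up to an absolute factor.

\subsection{The main regularity theorem}

For $M>0$ and $(x_o,t_o)\in E_T$ put
\[
Q_\varrho:=B_\varrho(x_o)\times\big(t_o-M^{q+1-p}\varrho^p,t_o\big].
\]

\begin{theorem}\label{main}
There is an absolute constant $c_o\in(0,\frac1{20}]$ with the following property. Let $N,k\ge1$, $\alpha\in(0,1)$ and
\begin{equation}\label{box}
|p-2|+|q-1|\le\frac{c_o(1-\alpha)}{\sqrt N}.
\end{equation}
If $u$ is a weak solution of \eqref{eq} with $|u|\le M$ in $Q_{4\varrho}\Subset E_T$, then
\[
\sup_{Q_\varrho}|Du|\le\frac{\bg M}{\varrho},
\]
and for all $(x_1,t_1),(x_2,t_2)\in Q_\varrho$,
\[
|Du(x_1,t_1)-Du(x_2,t_2)|\le\frac{\bg M}{\varrho}
\bigg[\frac{|x_1-x_2|}{\varrho}+\Big(\frac{|t_1-t_2|}{M^{q+1-p}\varrho^p}\Big)^{\frac15}\bigg]^\alpha .
\]
The constant $\bg$ depends only on $N$ and $\alpha$.
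\end{theorem}

The estimates hold across the set $\{u=0\}$. Condition \eqref{box} admits fast diffusion, slow diffusion and Trudinger's system alike. For large $N$ it allows $q$ to exceed both the borderline in \eqref{super} and the Sobolev exponent, since these differ from $p-1$ only by $O(1/N)$. Below the Sobolev exponent, scalar solutions need not be assumed bounded.

\begin{corollary}\label{cor}
There is an absolute constant $N_o$ such that the following holds. If
\[
N\ge N_o,\qquad |p-2|\le\frac{c_o}{8\sqrt N},\qquad p-1<q<\frac{N(p-1)+p}{N-p},
\]
then every scalar weak solution of \eqref{eq}, of arbitrary sign, has a locally H\"older continuous gradient.
\end{corollary}

For $p=2$ and $N\ge N_o$, this covers the signed fast diffusion equation $\partial_tw=\Delta(|w|^{m-1}w)$ for all $\frac{N-2}{N+2}<m<1$, with $u=|w|^{m-1}w$.

The order $N^{-1/2}$ in \eqref{box} cannot be improved, even for non-negative solutions.

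\begin{theorem}\label{opt}
Let $N\ge3$, $p=2$, $k=1$, $0<\vartheta\le\frac1{64}$ and
\[
q\ge1+\frac{128}{\vartheta\sqrt{N-2}}.
\]
There is a continuous, non-negative weak solution $U$ of \eqref{eq} in $\R^N\times\R$ such that, for every $\vartheta'\in(\vartheta,1]$, the spatial $C^{0,\vartheta'}$-seminorm of $U$ is unbounded in every neighborhood of the origin.
\end{theorem}

Let $\delta_N$ be the supremum of all $\delta$ such that bounded weak solutions have locally H\"older continuous gradients whenever $|p-2|+|q-1|\le\delta$. The two theorems give
\[
\frac{c_o}{\sqrt N}\le\delta_N\le\frac{2^{13}}{\sqrt{N-2}}\qquad\text{for all }N\ge3 .
\]

The result has clear limits. We have not optimized $c_o$ or $N_o$. In a fixed low dimension, Theorem \ref{main} covers only a small neighborhood of the heat equation. It says nothing when $p$ is far from $2$, so it does not contain the theorem of \cite{BDGLS}.

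We now outline the proof. Affine maps $\ell$ are stationary solutions of \eqref{eq}. After an intrinsic rescaling, $z=u-\ell$ solves
\[
\partial_s(z+P)=\Div(Dz+F).
\]
The errors $P$ and $F$ have size $|q-1|$ and $|p-2|$, up to factors that grow slowly where $u$ or $Du$ is very small or very large. We measure the distance of $u$ from affine maps in $L^2$ of the backward heat kernel. For the heat equation this distance decays quadratically in the radius, in every dimension. The errors are multiplied by logarithmic derivatives of the kernel, which have size $\sqrt N$. This is the only place where $N$ enters the smallness condition.

The difficulty is that the errors are superlinear in $z$, so an $L^2$ bound does not control them. The gain of integrability in the Sobolev embedding vanishes as $N\to\infty$. We use instead a John--Nirenberg inequality with an absolute constant (Lemma \ref{JN}). It requires the $L^2$ bound at all nearby centers and all smaller radii, and the iteration is arranged to supply this.

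\section{Technical preliminaries}

\subsection{Notation}

Matrices and tensors carry the Hilbert--Schmidt norm. The letter $C$ denotes absolute constants, while $\bg$ may depend on $N$ and $\alpha$. We write
\[
\bb(u)=|u|^{q-1}u,\qquad \ba(\xi)=|\xi|^{p-2}\xi .
\]

Let $\Gamma_{x,r}$ be the Gaussian measure on $\R^N$ with mean $x$ and covariance $r^2I$. For a map $f$ of polynomial growth put $f_r(x)=\int f\dd\Gamma_{x,r}$. The orthogonal projection of $f$ onto the affine maps in $L^2(\Gamma_{x,r})$ is
\[
\Pi_{x,r}f=f_r(x)+Df_r(x)(\,\cdot-x).
\]
The \emph{Gaussian excess} of $f$ is
\[
\Phi_f(x,r):=\|f-\Pi_{x,r}f\|_{L^2(\Gamma_{x,r})}.
\]
It does not change when an affine map is added to $f$. The Hermite expansion gives
\begin{equation}\label{bessel}
\int|f-f_r(x)|^2\dd\Gamma_{x,r}=\Phi_f(x,r)^2+r^2|Df_r(x)|^2,
\qquad
r^4|D^2f_r(x)|^2\le2\Phi_f(x,r)^2 .
\end{equation}

\subsection{Notion of solution}

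\begin{definition}
A \emph{weak solution} of \eqref{eq} is a map
\[
u\in C\big((0,T];L^{q+1}_{\rm loc}(E,\R^k)\big)\cap L^p_{\rm loc}\big((0,T];W^{1,p}_{\rm loc}(E,\R^k)\big)
\]
that satisfies $\partial_t\bb(u)=\Div\ba(Du)$ in the sense of distributions.
\end{definition}

Define
\[
\fg(u,\ell):=\tfrac q{q+1}\big(|u|^{q+1}-|\ell|^{q+1}\big)-\ell\cdot\big(\bb(u)-\bb(\ell)\big).
\]
Let $\ell=\ell(x)$ be affine, and let $\psi\ge0$ be smooth with compact support in space. Then for $t_1<t_2$,
\begin{equation}\label{energy}
\int\fg(u,\ell)\psi\dd x\,\Big|_{t_1}^{t_2}
+\int_{t_1}^{t_2}\!\!\int\big[\ba(Du)-\ba(D\ell)\big]\cdot D\big[(u-\ell)\psi\big]
\le\int_{t_1}^{t_2}\!\!\int\fg(u,\ell)\,\partial_t\psi .
\end{equation}
To see this, note that $\fg(u,\ell)$ is a convex function of $\bb(u)$, with gradient $u-\ell$. Hence
\[
(u(t)-\ell)\cdot\big[\bb(u(t))-\bb(u(t-h))\big]\ge\fg(u(t),\ell)-\fg(u(t-h),\ell).
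\]
Integrate the equation over $(t-h,t)$ and test with $(u(t)-\ell)\psi(t)$. Then divide by $h$, integrate in $t$ and let $h\downarrow0$. The constant matrix $\ba(D\ell)$ contributes nothing.

\subsection{An algebraic lemma}

Let $|\eta|\le\frac1{20}$ and $\bh(w)=|w|^\eta w$ on a Euclidean space. For a vector $\lambda$ and a number $\mu\in(0,1]$, set
\begin{align*}
\bh_{\lambda,\mu}(z)&:=\frac{\bh(\lambda+\mu z)-\bh(\lambda)}{\mu}=\int_0^1D\bh(\lambda+\tau\mu z)z\dd\tau,\\
\fg_{\lambda,\mu}(z)&:=\int_0^1\tau\,z\cdot D\bh(\lambda+\tau\mu z)z\dd\tau,\\
H_{\lambda,\mu}&:=1+|\lambda|^{\frac1{10}}+\chi_{\{\mu<\frac12\}}|\lambda|^{-\frac1{10}} .
\end{align*}

\begin{lemma}\label{alg}
For every $z$,
\begin{equation}\label{alg1}
\begin{aligned}
|\bh_{\lambda,\mu}(z)-z|&\le C|\eta|H_{\lambda,\mu}(1+|z|)^{\frac{11}{10}},\\
\big|\fg_{\lambda,\mu}(z)-\tfrac12|z|^2\big|&\le C|\eta|H_{\lambda,\mu}(1+|z|)^{\frac{21}{10}} .
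\end{aligned}
\end{equation}
If $|\lambda|+\mu=1$, then $H_{\lambda,\mu}\le4$, and $e(z):=\bh_{\lambda,\mu}(z)\cdot z\ge0$ satisfies
\begin{gather}
(1+|z|)^{\frac{19}{10}}\le C\big(1+e(z)\big),\label{alg2}\\
e(z)\ge2z\cdot g-|g|^2-C|\eta|\big[e(z)+(1+|g|)^3\big]\qquad\text{for every }g.\label{alg3}
\end{gather}
\end{lemma}

\begin{proof}
We have $D\bh(w)=|w|^\eta\big(I+\eta|w|^{-2}w\otimes w\big)$. Therefore $D\bh(w)\ge\frac12|w|^\eta I$, and the operator norm of $D\bh(w)-I$ is at most $C|\eta|\big(|w|^{1/10}+|w|^{-1/10}\big)$.

Put $W=|\lambda|+\mu|z|$. We use the elementary inequality (cf.\ \cite{AF})
\[
C^{-1}W^\sigma\le\int_0^1|\lambda+\tau\mu z|^\sigma\dd\tau\le CW^\sigma,\qquad|\sigma|\le\tfrac1{10}.
\]
Its constant is absolute, because only the plane spanned by $\lambda$ and $z$ is involved. It gives
\[
|\bh_{\lambda,\mu}(z)-z|\le C|\eta||z|\big(W^{1/10}+W^{-1/10}\big),
\]
and the same bound with $|z|^2$ in place of $|z|$ for $|\fg_{\lambda,\mu}(z)-\frac12|z|^2|$. Now use $W\le|\lambda|+|z|$, together with $W\ge|z|/2$ if $\mu\ge\frac12$, and $W\ge|\lambda|$ otherwise. This proves \eqref{alg1}.

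Let $|\lambda|+\mu=1$. For $|z|\ge1$ we have $1\le W\le|z|$. So $e(z)\ge C^{-1}W^\eta|z|^2\ge C^{-1}|z|^{19/10}$, which proves \eqref{alg2}.

Finally, monotonicity gives $e(z)\ge\bh_{\lambda,\mu}(z)\cdot g+\bh_{\lambda,\mu}(g)\cdot(z-g)$. Put $a=1+|z|$ and $b=1+|g|$. By \eqref{alg1}, the right-hand side is at least
\[
2z\cdot g-|g|^2-C|\eta|\big[a^{\frac{11}{10}}b+b^{\frac{11}{10}}(a+b)\big].
\]
By Young's inequality the bracket is at most $C(a^{19/10}+b^3)$. With \eqref{alg2} we obtain \eqref{alg3}.
\end{proof}

\subsection{Gaussian lemmas}

In this subsection $\Gamma=\Gamma_{0,1}$, and $\|\cdot\|_m$ is the norm of $L^m(\Gamma)$. No constant depends on $N$ or $k$.

\begin{lemma}\label{mom}
Let $\lambda\not\equiv0$ be an affine map and $1\le m<\infty$. Then
\[
\|\lambda\|_m\le C_m\|\lambda\|_2,\qquad
\big\||y|^2-N\big\|_m\le C_m\sqrt N,\qquad
\int|\lambda|^{-\frac12}\dd\Gamma\le C\|\lambda\|_2^{-\frac12}.
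\]
In particular $\||y|\|_m\le C_m\sqrt N$.
\end{lemma}

\begin{proof}
Each component $\lambda_i$ is a real Gaussian variable. For $m\ge2$, Minkowski's inequality gives $\|\lambda\|_m^2\le\sum\|\lambda_i\|_m^2\le C_m\|\lambda\|_2^2$. The second bound is the usual moment estimate for a sum of $N$ independent, centered, identically distributed variables.

By the singular value decomposition, $|\lambda|^2=\sum(c_i+d_iy_i)^2$ with independent standard Gaussians $y_i$. Using $e^{-x}\le(1+2x)^{-1/2}$ for $x\ge0$, we find for $t>0$ that
\[
\int e^{-t|\lambda|^2}\dd\Gamma
=\prod_i\frac{\exp\big(-tc_i^2/(1+2td_i^2)\big)}{(1+2td_i^2)^{1/2}}
\le\prod_i\big(1+2t(c_i^2+d_i^2)\big)^{-\frac12}
\le\big(1+2t\|\lambda\|_2^2\big)^{-\frac12}.
\]
Integrating against $t^{-3/4}\dd t$ gives the third bound.
\end{proof}

The next lemma is a dual form of the Poincar\'e inequality for maps orthogonal to the affine ones. We need it because $Dz$ will not be known to lie in $L^2$ when $p<2$.

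\begin{lemma}\label{gap}
Let $g\in L^3(\Gamma,\R^k)$ be orthogonal to all affine maps. There is a matrix field $G$ with $\|G\|_2^2\le\frac12\|g\|_2^2$ and $\|G\|_3\le2\|g\|_3$, such that
\[
\int Dz\cdot G\dd\Gamma=\int z\cdot g\dd\Gamma\qquad\text{for all }z\in W^{1,3/2}(\Gamma,\R^k).
\]
\end{lemma}

\begin{proof}
Let $T_\tau$ be the Ornstein--Uhlenbeck semigroup (see \cite{BGL}) and put $G=\int_0^\infty DT_\tau g\dd\tau$. If $g=\sum_{n\ge2}g_n$ is the Hermite expansion, then $G=\sum Dg_n/n$. This gives $\|G\|_2^2=\sum\|g_n\|_2^2/n$, and the identity for $z\in C_c^\infty$.

Mehler's formula and Bessel's inequality give
\[
|DT_\tau g|\le\frac{e^{-\tau}}{\sqrt{1-e^{-2\tau}}}\big(T_\tau|g|^2\big)^{\frac12}.
\]
Since $T_\tau$ is a contraction on $L^{3/2}(\Gamma)$, we get $\|G\|_3\le\frac\pi2\|g\|_3$. The identity then extends by density.
\end{proof}

\begin{lemma}[John--Nirenberg inequality for the excess]\label{JN}
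Let $f\colon\R^N\to\R^k$ be measurable with $|f|\le1$. Suppose that $\Phi_f(x,r)\le\omega$ whenever $|x-x_o|<\delta$ and $0<r\le R$. Then
\[
\int|f-\Pi_{x_o,R}f|^4\dd\Gamma_{x_o,R}\le C\Big(\omega^4+2Ne^{-\delta^2/(2NR^2)}\Big).
\]
\end{lemma}

\begin{proof}
By scaling, take $x_o=0$ and $R=1$. Let $g=f-\Pi_{0,1}f$, and let $(X_s)_{0\le s\le1}$ be a Brownian motion starting at $0$, with filtration $\mathcal F_s$. With $r=\sqrt{1-s}$, put
\[
V_s=Dg_r(X_s),\qquad K_s=D^2g_r(X_s),\qquad\Phi_s=\Phi_f(X_s,r),
\]
and let $\Phi_*=\sup_{s<1}\Phi_s\le1$.

Since $\Pi_{0,1}g=0$, It\^o's formula gives
\[
g(X_1)=\int_0^1V_s\dd X_s,\qquad V_s=\int_0^sK_\tau\dd X_\tau .
\]
Let $J=\int_0^1|V_s|^2\dd s$. The Burkholder--Davis--Gundy inequalities hold in Hilbert spaces with absolute constants \cite{MR}. In our case they read
\[
C^{-1}\EE J^2\le\EE|g(X_1)|^4\le C\,\EE J^2 .
\]
In particular $\EE J^2<\infty$.

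By It\^o's isometry and \eqref{bessel},
\[
\EE\Big[\int_s^1|V_\tau|^2\dd\tau\,\Big|\,\mathcal F_s\Big]=\Phi_s^2+(1-s)|V_s|^2 .
\]
Therefore
\[
\EE J^2=2\,\EE\int_0^1|V_s|^2\big(\Phi_s^2+(1-s)|V_s|^2\big)\dd s .
\]
It\^o's formula also gives $\EE|V_s|^4\le6\,\EE\int_0^s|V_\tau|^2|K_\tau|^2\dd\tau$. By Fubini's theorem and the second part of \eqref{bessel},
\[
\EE\int_0^1(1-s)|V_s|^4\dd s\le3\,\EE\int_0^1(1-s)^2|V_s|^2|K_s|^2\dd s\le6\,\EE\int_0^1|V_s|^2\Phi_s^2\dd s .
\]
Hence $\EE J^2\le14\,\EE[\Phi_*^2J]$, and so $\EE J^2\le196\,\EE\Phi_*^4$.

Finally, $\Phi_*\le\omega$ unless $X$ leaves $B_\delta$. In that event some coordinate of $X$ reaches $\delta/\sqrt N$ in modulus, which has probability at most $2Ne^{-\delta^2/(2N)}$.
\end{proof}

\section{Decay of the Gaussian excess}

Throughout this section, $u$ is a weak solution with $|u|\le1$ in $B_4\times(-4,0]$. We put
\[
\eps:=c_o(1-\alpha),\qquad\text{so that}\qquad\sqrt N\big(|p-2|+|q-1|\big)\le\eps\le\tfrac1{20}.
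\]
Inequality \eqref{energy}, with $\ell=0$ and $\psi$ the cube of a cutoff function, gives
\begin{equation}\label{cacc}
\int_{-3}^0\!\int_{B_3}|Du|^p\dd x\dd t\le\bg .
\end{equation}

Fix $\chi\in C_c^\infty(B_3,[0,1])$ with $\chi=1$ on $B_{5/2}$, and extend $v:=\chi u$ by zero to $\R^N$. Then $|v|\le1$, and $t\mapsto v(\cdot,t)$ is continuous in $L^2(\R^N)$. Define
\[
\Phi(x,t,\rho):=\Phi_{v(\cdot,t)}(x,\rho)\le1 .
\]

\begin{proposition}\label{step}
If the absolute constant $c_o$ is small enough, there is $r_o=r_o(N,\alpha)\in(0,1)$ with the following property. Let $(x_o,t_o)\in B_2\times(-2,0]$, $0<r\le r_o$ and $r^2\le\omega\le1$. Suppose that
\begin{equation}\label{hyp}
\Phi(x,t,\rho)\le\omega\qquad\text{whenever }|x-x_o|<\sqrt r,\quad t_o-\sqrt r\le t\le t_o,\quad0<\rho\le r .
\end{equation}
Then
\[
\Phi(x_o,t_o,R)\le2^{-1-\alpha}\omega\qquad\text{for all }0<R\le r/2 .
\]
\end{proposition}

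The proof takes six steps. We will decrease $c_o$ finitely many times in terms of absolute constants, and $r_o$ in terms of $N$ and $\eps$.

\subsection{Step 1: Intrinsic rescaling}

Fix $R\le r/2$ and let $\ell=\Pi_{x_o,R}v(\cdot,t_o)$. Its norm in $L^2(\Gamma_{x_o,R})$ satisfies
\[
\|\ell\|^2=|\ell(x_o)|^2+R^2|D\ell|^2\le1 .
\]
We introduce a size for $u$, a size for $Du$, and the corresponding time scale:
\[
A:=\omega+\|\ell\|,\qquad L:=\frac\omega R+|D\ell|,\qquad\theta:=R^2A^{q-1}L^{2-p}=R^pA^{q-1}(RL)^{2-p}.
\]
Both $A$ and $RL$ lie in $[\omega,2]$, and $\omega\ge r^2$. Hence $C^{-1}R^5\le\theta\le Cr$. For small $r_o$ we have $\frac32\theta\le\sqrt r$.

For $y\in\R^N$ and $s\in[-\frac32,0]$ define
\[
z(y,s):=\frac{v(x_o+Ry,t_o+\theta s)-\ell(x_o+Ry)}{\omega},
\]
and put
\[
\lambda(y):=\frac{\ell(x_o+Ry)}A,\qquad\mu:=\frac\omega A,\qquad\xi:=\frac{D\ell}L,\qquad\nu:=\frac\omega{RL}.
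\]
Then
\begin{equation}\label{norm}
\|\lambda\|_{L^2(\Gamma_{0,1})}+\mu=1,\qquad|\xi|+\nu=1 .
\end{equation}

We use the notation of Lemma \ref{alg}, for $\bb$ with $\eta=q-1$ and for $\ba$ with $\eta=p-2$. Set
\[
P:=\bb_{\lambda,\mu}(z)-z,\qquad F:=\ba_{\xi,\nu}(Dz)-Dz,\qquad e:=\ba_{\xi,\nu}(Dz)\cdot Dz,
\]
and let $\fg:=\fg_{\lambda,\mu}(z)$ be the function associated with $\bb$. By the choice of $\theta$,
\[
\partial_s(z+P)=\Div(Dz+F)\qquad\text{wherever }|x_o+Ry|<\tfrac52 .
\]
In that region $\fg(u,\ell)=\omega^2A^{q-1}\fg$. Thus \eqref{energy} holds in the new variables, with $\fg$, $Dz+F$ and $z$ in place of $\fg(u,\ell)$, $\ba(Du)-\ba(D\ell)$ and $u-\ell$.

\subsection{Step 2: Gaussian test functions}

Let $\vs(s):=1-2s\in[1,4]$, and let $\Gamma(\cdot,s)$ be the density of $\Gamma_{0,\sqrt\vs}$. Then $\partial_s\Gamma+\Delta\Gamma=0$. We use the test functions
\[
\psi:=\vs^{-2}\Gamma,\qquad\phi:=\Big(c+\frac{By}\vs\Big)\Gamma=c\,\Gamma-B\,D\Gamma,
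\]
where $c\in\R^k$ and $B\in\R^{k\times N}$ satisfy $|c|\le1$ and $|B|\le2$. They solve
\[
\partial_s\psi+\Delta\psi=4\vs^{-3}\Gamma,\qquad\partial_s\phi+\Delta\phi=0 .
\]
Since $D\Gamma=-\vs^{-1}y\,\Gamma$ and $\partial_s\Gamma=\vs^{-1}(N-|y|^2/\vs)\Gamma$, we have
\begin{equation}\label{test}
\psi+|\phi|\le C\,\Theta\Gamma,\qquad
|\partial_s\psi|+|D\psi|+|\partial_s\phi|+|D\phi|\le C\sqrt N\,\Theta\Gamma,
\end{equation}
where
\[
\Theta:=\big(1+|By|\big)\Big(1+\frac{|y|+\big|N-|y|^2/\vs\big|}{\sqrt N}\Big).
\]
From now on $\|\cdot\|_m$ is the norm of $L^m(\Gamma(\cdot,s)\dd y)$. By Lemma \ref{mom}, $\|\Theta\|_m\le C_m$ for every $m<\infty$.

For $s_1\in[-\frac32,0]$, and with $\iint$ denoting the integral over $\R^N\times(s_1,0)$, we claim that
\begin{equation}\label{W}
\bigg|\int(z+P)\cdot\phi\dd y\,\Big|_{s_1}^0\bigg|\le\iint\big(|P||\partial_s\phi|+|F||D\phi|\big)+\eps
\end{equation}
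and
\begin{equation}\label{E}
\int\fg\psi\dd y\,\Big|_{s_1}^0+\iint e\psi
\le\iint\Big(2\vs^{-3}|z|^2\Gamma+\big|\fg-\tfrac12|z|^2\big||\partial_s\psi|+|F||z||D\psi|\Big)+\eps .
\end{equation}

To prove this, take $\zeta\in C_c^\infty(B_{5/2},[0,1])$ with $\zeta=1$ on $B_{9/4}$, evaluated at $x_o+Ry$. Use $\zeta\phi$ in the equation and $\zeta\psi$ in the energy inequality. Then replace $\zeta$ by $1$.

The resulting errors are integrals over $\{|y|\ge\frac1{4R}\}$. There, $\Gamma\le e^{-1/(256R^2)}e^{-|y|^2/16}$. Since $\omega$, $2\mu$ and $2\nu$ are at least $R^2$, the remaining factors in the integrands are bounded by
\[
\bg R^{-C}(1+|y|)^C\big(1+|Dv|^p\big).
\]
By \eqref{cacc} and $\theta\ge C^{-1}R^5$, the errors are at most $\bg R^{-N-C}e^{-1/(256R^2)}$. This is at most $\eps$ for small $r_o$.

It remains to integrate by parts on $\R^N$:
\[
\int Dz\cdot D\phi=-\int z\cdot\Delta\phi,\qquad
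\int Dz\cdot(z\otimes D\psi)=-\tfrac12\int|z|^2\Delta\psi .
\]
The equations for $\phi$ and $\psi$ now give \eqref{W} and \eqref{E}.

\subsection{Step 3: Bounds for the error terms}

For each $s$ write $z=z^\flat+z^\perp$, where $z^\flat$ is the projection of $z$ onto the affine maps in $L^2(\Gamma(\cdot,s)\dd y)$. Since $R\sqrt\vs\le r$, hypothesis \eqref{hyp} and Lemma \ref{JN} give
\begin{equation}\label{perp}
\|z^\perp\|_2\le1,\qquad\|z^\perp\|_4\le C\qquad\text{for all }s\in[-\tfrac32,0].
\end{equation}
Here we used that $2Ne^{-1/(2Nr)}\le r^8\le\omega^4$ for small $r_o$.

The function $s\mapsto\|z^\flat\|_2$ is continuous. By the choice of $\ell$, it vanishes at $s=0$. Let $s_*\in[-\frac32,0)$ be the smallest number such that
\[
\|z^\flat\|_2\le1\qquad\text{on }[s_*,0].
\]
On this interval $\|z\|_4\le C$, by \eqref{perp} and Lemma \ref{mom}.

By \eqref{norm}, $1-\mu\le\|\lambda\|_2\le2$. So Lemma \ref{mom} gives $\|H_{\lambda,\mu}\|_5\le C$. We apply \eqref{alg1} and H\"older's inequality, with $\frac15+\frac{21}{40}+\frac{11}{40}=1$, and obtain
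\begin{equation}\label{errP}
\int\Big(|P|+\big|\fg-\tfrac12|z|^2\big|\Big)\Theta\Gamma\dd y\le C|q-1|\le\frac{C\eps}{\sqrt N}
\qquad\text{for }s\in[s_*,0].
\end{equation}

For the flux, \eqref{alg1}, Young's inequality and \eqref{alg2} give
\[
|F|(1+|z|)\Theta\le C|p-2|\Big[1+e+\big((1+|z|)\Theta\big)^{\frac{19}8}\Big].
\]
Let
\[
\mathcal E:=\int_{s_*}^0\!\int e\,\Gamma\dd y\dd s,
\]
which is finite by \eqref{cacc}. Since $\frac{19}8<4$, we get
\begin{equation}\label{errF}
\int_{s_*}^0\!\int|F|(1+|z|)\Theta\Gamma\dd y\dd s\le\frac{C\eps}{\sqrt N}(1+\mathcal E).
\end{equation}

\subsection{Step 4: Energy estimate}

Insert \eqref{test}, \eqref{errP} and \eqref{errF} into \eqref{E}, with $s_1=s_*$. The factors $\sqrt N$ cancel, and we obtain
\begin{equation}\label{E2}
\tfrac12\|z(0)\|_2^2+\int_{s_*}^0\!\int\vs^{-2}e\,\Gamma
\le\frac{\|z(s_*)\|_2^2}{2\vs(s_*)^2}+\int_{s_*}^02\vs^{-3}\|z\|_2^2\dd s+C\eps(1+\mathcal E).
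\end{equation}
On $[s_*,0]$ we have $\|z\|_2^2\le2$ and $\vs^{-2}\ge\frac1{16}$. For small $c_o$ the term $C\eps\mathcal E$ can be absorbed, so that
\begin{equation}\label{Ebd}
\mathcal E\le C .
\end{equation}

\subsection{Step 5: The affine part stays small}

Let $s_1\in[s_*,0]$. Since $z(0)$ is orthogonal to the affine maps, $\int z\cdot\phi\dd y=0$ at $s=0$. Hence \eqref{W}, together with \eqref{test}, \eqref{errP}, \eqref{errF} and \eqref{Ebd}, gives
\[
\Big|\int z(y,s_1)\cdot\phi(y,s_1)\dd y\Big|\le C\eps .
\]
Every affine map with norm $1$ at time $s_1$ has the form $c+By/\vs(s_1)$ with $|c|\le1$ and $|B|\le2$. Therefore
\begin{equation}\label{flat}
\|z^\flat\|_2\le C\eps\qquad\text{on }[s_*,0].
\end{equation}
For small $c_o$ the right-hand side is less than $\frac12$. By continuity and the definition of $s_*$, this forces $s_*=-\frac32$.

\subsection{Step 6: The spectral gap}

Fix $s$ such that $v(\cdot,t_o+\theta s)\in W^{1,p}(\R^N)$; almost every $s$ qualifies. Apply Lemma \ref{gap}, rescaled to variance $\vs$, with $g=z^\perp$. By \eqref{perp} we obtain a field $G$ with
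\[
\int Dz\cdot G\,\Gamma\dd y=\|z^\perp\|_2^2,\qquad
\|G\|_2^2\le\frac\vs2\|z^\perp\|_2^2,\qquad
\|G\|_3\le C .
\]
Use \eqref{alg3} for $Dz$, with $2G/\vs$ in place of $g$, and integrate:
\[
\int e\,\Gamma\dd y\ge\frac4\vs\|z^\perp\|_2^2-\frac2\vs\|z^\perp\|_2^2-C\eps\Big(1+\int e\,\Gamma\dd y\Big).
\]
Multiply by $\vs^{-2}$ and integrate in $s$. By \eqref{Ebd} and \eqref{flat},
\[
\int_{-3/2}^0\!\int\vs^{-2}e\,\Gamma\ge\int_{-3/2}^02\vs^{-3}\|z\|_2^2\dd s-C\eps .
\]
So the two time integrals in \eqref{E2} cancel, up to $C\eps$. We have $\vs(-\frac32)=4$, and $\|z(-\frac32)\|_2^2\le1+C\eps$ by \eqref{perp} and \eqref{flat}. Hence
\[
\|z(0)\|_2^2\le\tfrac1{16}+C\eps=\tfrac1{16}\big(1+16Cc_o(1-\alpha)\big).
\]
Choose $c_o\le1/(16C)$. Since $1+(1-\alpha)\le4^{1-\alpha}$, we get $\|z(0)\|_2^2\le4^{-1-\alpha}$. As $\Phi(x_o,t_o,R)=\omega\|z(0)\|_2$, Proposition \ref{step} is proved. \qed

\section{Regularity for the doubly non-linear system}

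\subsection{Remarks on the literature}

Conditions of order $N^{-1/2}$ are known in two related settings. For uniformly elliptic and parabolic systems, Koshelev \cite{Kos} and Kalita \cite{Kal} obtained H\"older continuity of solutions when the relative spread of the eigenvalues is of this order. Those results do not apply to \eqref{eq}, whose coefficients degenerate or blow up. For non-negative solutions with $p=2$, Bernstein-type arguments going back to B\'enilan bound the gradient when $|m-1|$ is of this order; see \cite{LNVV}. They use the sign of the solution and the maximum principle.

The tools used above have classical origins. Energies weighted with the backward heat kernel are due to Giga \& Kohn \cite{GK} and Struwe \cite{Str}. The iteration follows Campanato \cite{Cam}. Lemma \ref{JN} is modeled on the John--Nirenberg inequality for martingales \cite{Gar}.

\subsection{Optimality}

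The solutions in Theorem \ref{opt} are self-similar, of the kind studied by King \cite{King} and Peletier \& Zhang \cite{PZ}. What we need is the dependence of the admissible exponents on $N$.

\begin{proof}[Proof of Theorem \ref{opt}]
Let $f$ be the regular local solution of
\begin{equation}\label{ode}
f''+\frac{N-1}rf'+f^{q-1}(\vartheta f-rf')=0,\qquad f(0)=1,\quad f'(0)=0 .
\end{equation}
As long as $f>0$, the function $r^{N-1}f'\exp\big(-\int_0^r\rho f^{q-1}\dd\rho\big)$ is decreasing, so $f'<0$ for $r>0$. Put
\[
n=N-2,\qquad j=-\frac{rf'}f,\qquad Y=r^2f^{q-1},\qquad j_*=\frac2{q-1},\qquad d=\frac{\sqrt n}4 .
\]
With a dot denoting $r\frac{\mathrm d}{\mathrm dr}$, equation \eqref{ode} becomes
\[
\dot Y=2Y\Big(1-\frac j{j_*}\Big),\qquad\dot j=\vartheta Y-j(n-Y-j).
\]
The hypothesis on $q$ says that $j_*\le\vartheta d/16$.

We claim that the inequalities
\begin{equation}\label{trap}
j<\frac d2,\qquad Y+d\Big(1-\frac j{j_*}\Big)_+<n-d
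\end{equation}
never fail. They hold for small $r$, because $2d\le n/2$. Consider a first radius at which one of them becomes an equality. There are three cases.
\begin{itemize}
\item If $j=d/2$, then $n-Y-j\ge d/2$. So $\dot j<\vartheta n-d^2/4\le0$.
\item If $j>j_*$ and $Y=n-d$, then $\dot Y<0$.
\item If $j\le j_*$ and the second inequality is an equality, then $n-2d\le Y\le n$. So $\dot Y\le2n$ and $\dot j\ge\vartheta n/2-2dj_*\ge\vartheta n/4$. In particular $j<j_*$ just before this radius. Moreover
\[
\dot Y-\frac d{j_*}\dot j\le2n-\frac{16}\vartheta\cdot\frac{\vartheta n}4<0 .
\]
\end{itemize}
Each case contradicts the choice of a first radius, so \eqref{trap} holds. Since $j$ is bounded, $f$ exists and is positive on $[0,\infty)$. It satisfies $f\le1$ and $r|f'|\le d/2$.

Let $\kappa=2+\vartheta(q-1)$. For $t<0$ define
\[
R(t)=\Big(-\frac{\kappa t}q\Big)^{1/\kappa},\qquad U(x,t)=R^\vartheta f\Big(\frac{|x|}R\Big),
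\]
and let $U=0$ for $t\ge0$. Since $R'=-R^{1-\kappa}/q$, equation \eqref{ode} gives $\partial_tU^q=\Delta U$ for $t<0$.

Furthermore $0\le U\le R^\vartheta$ and $|DU|\le dR^\vartheta/|x|$, and the last bound is locally square integrable as $N\ge3$. So $U$ is a continuous weak solution in $\R^N\times\R$. Finally, for $|x|=R(t)$,
\[
\frac{U(0,t)-U(x,t)}{|x|^{\vartheta'}}=\big(1-f(1)\big)R^{\vartheta-\vartheta'}\to\infty\qquad\text{as }t\uparrow0 .\qedhere
\]
\end{proof}

Off the line $p=2$, even continuity can fail at a distance of order $N^{-1/2}$. Cassanello, Henriques, Kurki Sch\"atzler \& Liao \cite[Theorem 1.2]{CHSL} construct bounded discontinuous solutions of \eqref{eq} for $2<p<N$ and
\[
q=\frac{p-1}{N-p}\Big(N+\frac p{p-2}\Big).
\]
For $p=2+N^{-1/2}$, these exponents satisfy $\sqrt N(|p-2|+|q-1|)\to4$ as $N\to\infty$.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

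\begin{proof}[Proof of Theorem \ref{main}]
Replace $u$ by $M^{-1}u(x_o+\varrho x,t_o+M^{q+1-p}\varrho^pt)$. Then $|u|\le1$ in $B_4\times(-4,0]$, which is the setting of Section 3. Put
\[
r_i=2^{-i}r_o,\qquad\omega_i=2^{-i(1+\alpha)}\ge r_i^2,\qquad d_i=\sum_{l<i}\sqrt{r_l}.
\]
We may assume that $r_o$ is so small that $d_i\le\frac14$ for all $i$. We claim that
\[
\Phi(x,t,\rho)\le\omega_i\qquad\text{for all }(x,t)\in B_{2-d_i}\times(-2+d_i,0]\text{ and }0<\rho\le r_i .
\]
For $i=0$ this is the bound $\Phi\le1$. If the claim holds for $i$, then \eqref{hyp} holds with $r=r_i$ and $\omega=\omega_i$ at every point of $B_{2-d_{i+1}}\times(-2+d_{i+1},0]$. Proposition \ref{step} then gives the claim for $i+1$. Consequently,
\[
\Phi(x,t,\rho)\le\bg\rho^{1+\alpha}\qquad\text{for }(x,t)\in B_{7/4}\times(-\tfrac74,0]\text{ and }\rho\le r_o .
\]

The density of $\Gamma_{x,\rho}$ is at least $\bg^{-1}\rho^{-N}$ on $B_\rho(x)$. So $u(\cdot,t)$ lies within $\bg\rho^{1+\alpha}$ of an affine map, in the $L^2$-mean over each such ball. Campanato's characterization of $C^{1,\alpha}$ \cite{Cam} yields
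\begin{equation}\label{space}
\|u(\cdot,t)\|_{C^{1,\alpha}(B_{3/2})}\le\bg\qquad\text{for all }t\in(-\tfrac74,0].
\end{equation}

It remains to prove the estimate in time. Let $t_1,t_2\in(-1,0]$, $h=|t_1-t_2|$ and $x\in B_{5/4}$. Test the equation with a mollifier of radius $\rho=\sqrt h/4$ centered at $x$. By \eqref{space},
\[
\big|\bb(u(x,t_1))-\bb(u(x,t_2))\big|\le\bg\Big(\rho^{\min\{1,q\}}+\frac h\rho\Big)\le\bg h^{\frac12\min\{1,q\}} .
\]
On bounded sets, $\bb^{-1}$ is H\"older continuous with exponent $\min\{1,1/q\}$. Hence $|u(x,t_1)-u(x,t_2)|\le\bg h^{2/5}$. Interpolating with \eqref{space} on balls of radius $\rho=h^{1/5}/4$, we obtain
\[
|Du(x,t_1)-Du(x,t_2)|\le\bg\Big(\rho^\alpha+\frac{h^{2/5}}\rho\Big)\le\bg h^{\alpha/5}\qquad\text{for }x\in B_1 .
\]
Scaling back completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Proposition 4.7 and Remark 4.8]{BDGLS}, applied to $u$ and $-u$, the positive and negative parts of $u$ are weak sub-solutions. By \cite[Corollary 1.7]{BDGLS}, non-negative weak sub-solutions are locally bounded when $0<p-1<q<\frac{N(p-1)+p}{(N-p)_+}$. So $u$ is locally bounded.

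The assumption on $q$ reads $0<q-(p-1)<p^2/(N-p)$. Therefore
\[
\sqrt N\big(|p-2|+|q-1|\big)\le2\sqrt N\,|p-2|+\frac{9\sqrt N}{N-3}\le\frac{c_o}2
\]
for $N\ge N_o$, with a suitable absolute constant $N_o$. Theorem \ref{main} now applies with $\alpha=\frac12$.
\end{proof}

\end{document}
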